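# Dicke states of hot reactive fermions in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-body loss is known to drive a one-dimensional gas of spin-½ fermions into entangled Dicke states. In higher dimensions the existing argument fails, because a singlet pair can avoid colliding forever. We prove that the mechanism survives at finite density. We consider the lossy Hubbard model on a hypercubic lattice of side $L$, in any dimension and for any interaction, loss rate and initial state. The density relaxes to the minimum allowed by spin conservation, up to a vanishing error, in a time of order $L^2$. For open boundaries and almost every hopping anisotropy, the spins converge to exact Dicke states in polynomial time once the total spin exceeds a threshold of the order of the surface area. In two dimensions the threshold is sharp, and a population imbalance comparable to shot noise is enough to reach it.

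---

Dissipation can prepare entanglement without coherent control, and reactive collisions between fermions are a simple example. Foss-Feig, Daley, Thompson and Rey [1] observed that $s$-wave loss removes only singlet pairs. It therefore conserves the total spin $S$ and leaves at least $2S$ particles. If exactly $2S$ remain, their spins form a Dicke state. Ref. [1] proved that this happens in a one-dimensional harmonic trap and checked it numerically on an eight-site chain. It also noted that separable Hamiltonians in higher dimensions have other steady states.

Later work has concentrated on the dynamics. The lossy Hubbard chain has been studied experimentally [2] and solved by Bethe ansatz [3]. Rosso *et al.* [4] derived the steady density $2S/L$ of a chain by assuming weak loss and a generalized Gibbs ensemble, and found non-Dicke steady states on finite rings. In higher dimensions, results are available for a single spin flip in a ferromagnet [5], for two particles [6], and for special eigenstates that do not depend on the interaction [7]. We know of no result that controls the approach of a general many-body state to the bound of Ref. [1] beyond one dimension.

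In this paper we give two such results. The first shows that the bound is reached, to leading order in the volume, on hypercubic lattices of every dimension. The second gives a condition under which it is reached exactly. Both come with bounds on the time required, and neither assumes weak coupling or a particular initial state.

We use the lattice form of the master equation of Ref. [1], with $\hbar=1$:

$$
\dot\rho=-i[H_0+UD,\rho]+\gamma\sum_x\Big(\mathcal J_x\rho\mathcal J_x^\dagger-\tfrac12\{\mathcal J_x^\dagger\mathcal J_x,\rho\}\Big). \tag{1}
$$

Here $H_0=\sum_{xy\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}$, the jump operators are $\mathcal J_x=c_{x\uparrow}c_{x\downarrow}$, and $D=\sum_x\mathcal J_x^\dagger\mathcal J_x$ counts doubly occupied sites. We take $U$ real and $\gamma>0$, and write $g=U-i\gamma/2$. The lattice is hypercubic, with $V=L^d$ sites, $L\ge3$, and open or periodic boundaries. The nearest-neighbor hopping along direction $\alpha$ is $-J_\alpha$, with $J_\alpha\ge J>0$. The symbol $C$ denotes constants that depend only on $d$.

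From the particle number $N$ and the total spin $S$, both regarded as operators, we form

$$
M=N/2-S,\qquad N_+=N/2+S .
$$

Thus $N=2S+2M$, and the Dicke states are the states with $M=0$. Each jump preserves $S$ and lowers $M$ and $N_+$ by one, so

$$
\tfrac{d}{dt}\langle M\rangle_t=-\gamma\langle D\rangle_t ,\qquad 0\le M\le V. \tag{2}
$$

Coherences between different values of $N$ or $S$ do not affect these quantities, and we take $\rho$ to be block diagonal in both.

***Two particles.*** The obstruction in higher dimensions is already present for one pair. On a square lattice, choose an eigenfunction that is odd under exchange of the two particles' first coordinates, and also odd under exchange of their second coordinates. It is even under full exchange, so the spins form a singlet. It also vanishes whenever the particles meet, so it is dark, meaning that it never decays.

Hence we cannot argue that every singlet pair is eventually lost. We show instead that Fermi statistics limits how many such pairs a gas can contain.

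***Many particles.*** Define the time

$$
t_*=\frac1\gamma\Big(1+\frac{|g|^2L^2}{J^2}\Big).
$$

**Theorem 1.** *For every initial state and every $t>0$,*

$$
0\le\frac{\langle N\rangle_t-\langle 2S\rangle_0}{V}\le C\Big[\Big(\frac{t_*}{t}\Big)^{1/10}+L^{-1/2}\Big]. \tag{3}
$$

*If the initial state has $2S\ge mV$ with certainty, where $m>0$, the right side can be replaced by $Cm^{-2}\big[(t_*/t)^{1/5}+L^{-1}\big]$.*

For $t\gg t_*$ and large $L$, the density therefore equals $\langle2S\rangle_0/V$. This includes the isotropic square and cubic lattices. For large $L$, $t_*$ has the same dependence on $L$, $J$, $U$ and $\gamma$ as the lifetime of the longest spin wave found in Ref. [5]. The time scale found there for one spin flip thus bounds the relaxation of the density from any state.

To obtain exact Dicke states we must exclude resonances between the lattice directions. Let $e_a=-2\cos[\pi a/(L+1)]$ for $a=1,\dots,L$, and let $\Omega$ be the set of all numbers $e_a+e_b-e_{a'}-e_{b'}$. Define

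$$
K=\max_{\omega\in\Omega^d,\ \omega\ne0}\frac{J\sum_\alpha|\omega_\alpha|}{|\sum_\alpha J_\alpha\omega_\alpha|},
\qquad
\Lambda=(L+1)^d-L^d-2^d+1 .
$$

For $d=1,2,3$ the threshold $\Lambda$ equals $0$, $2L-2$ and $3L^2+3L-6$.

**Theorem 2.** *Let the boundaries be open, $J\le J_\alpha\le2J$ and $K<\infty$. For every initial state, the probability of finding both $M\ge1$ and $N_+\ge\Lambda$ at time $t$ is at most $e^{1-t/\tau}$, where*

$$
\tau= CK^2V^{12}L^4\,t_* . \tag{4}
$$

*In particular, if $2S\ge\Lambda-1$ initially, the spins are in the Dicke manifold with probability at least $1-e^{1-t/\tau}$.*

For almost every choice of $(J_1,\dots,J_d)$, $K$ is finite for all $L$ and satisfies $K\le V^4L^2$ for all large $L$. The time $\tau$ is then polynomial in $L$. The threshold cannot be lowered for $d=2$, and it has the correct order for every $d\ge2$. The conclusion can fail when $K=\infty$. These statements are proved in the supplement, along with both theorems.

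The proofs have a common first step. The number of pairs lost during a time $T$ controls the double occupancy that the same state would develop under *free* evolution, with a constant independent of the volume. We then bound this free double occupancy from below by operator inequalities that hold in every state. Theorems on the relaxation of free fermions to Gaussian states [8] assume clustering of correlations, which we cannot assume for the state produced by the losses.

***Experimental consequences.*** Place $N_0$ fermions on distinct sites, at a fixed positive filling $N_0/V$. Assign their spins at random, subject to an imbalance $I=N_\uparrow-N_\downarrow\ge0$. The supplement shows that

$$
\langle2S\rangle_0\le\sqrt{I^2+2N_0},\qquad F_Q=N_0\ \text{ at all times}, \tag{5}
$$

where $F_Q$ is the quantum Fisher information for rotations about the $x$ axis. As in Ref. [1], the phase sensitivity is retained while particles are lost. The entanglement depth is then at least $N_0/\langle N\rangle_t$.

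For a balanced gas, Theorem 1 gives a depth of at least a constant times $\min\{(t/t_*)^{1/10},L^{1/2}\}$ in every dimension. Under the hypotheses of Theorem 2, the steady state obeys $\langle N\rangle_\infty\le\langle2S\rangle_0+2\Lambda$. For a balanced gas in two dimensions this gives

$$
\langle N\rangle_\infty\le\sqrt{2N_0}+4L=O(\sqrt{N_0}),
$$

which matches the order of the lower bound $\langle 2S\rangle_0\simeq\sqrt{\pi N_0/2}$ of Ref. [1].

Choosing $I=\Lambda-1$ or $\Lambda$, according to the parity of $N_0$, makes the preparation deterministic. Every run then ends in a Dicke state $|S=n/2,S^z=I/2\rangle$, where $n$ is the final particle number. In two dimensions $I\simeq2L$ is of the order of the shot noise $\sqrt{N_0}$. Moreover $\langle N^2\rangle_\infty=O(N_0)$, so $F_Q$ has Heisenberg scaling in the number of survivors. In three dimensions $O(N_0^{2/3})$ particles survive, with entanglement depth at least of order $N_0^{1/3}$.

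***Conclusions.*** Dark singlets do not prevent reactive collisions from preparing Dicke states in two and three dimensions. They hold a vanishing fraction of a gas at finite density, and for generic hopping a small imbalance removes them altogether.

Several questions remain. We do not expect the exponents in Eqs. (3) and (4) to be optimal, and we have not proved a matching $L^2$ lower bound on the relaxation time of the density. For a balanced gas we bound the number of survivors but do not show that their Dicke fidelity tends to one. Continuum traps, $p$-wave loss and field gradients are not treated.

---

# Supplement

## A. Loss rate and free evolution

For any operator write $O(t)=e^{iH_0t}Oe^{-iH_0t}$. With $u(t)=e^{-iht}$ we have $c_{x\sigma}(t)=\sum_yu_{xy}(t)c_{y\sigma}$. Set

$$
\bar D_T=\frac1T\int_0^TD(t)\,dt,\qquad t_T=\frac{2+9|g|^2T^2}{\gamma}.
$$

**Lemma 1.** *For any Hermitian $h$ and any solution of Eq. (1),*

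$$
\langle M\rangle_t-\langle M\rangle_{t+T}\ge\frac{T}{t_T}\langle\bar D_T\rangle_t . \tag{S1}
$$

*Proof.* Fix $t'\in[0,T]$. For $0\le s\le t'$ let $u=u(t'-s)$ and

$$
a_{x\sigma}=\sum_yu_{xy}c_{y\sigma},\qquad A_x=a_{x\uparrow}a_{x\downarrow},\qquad f(s)=\sum_x\langle A_x^\dagger A_x\rangle_{t+s}.
$$

Then $f(0)=\langle D(t')\rangle_t$ and $f(t')=\langle D\rangle_{t+t'}$. The terms containing $H_0$ cancel in $f'$. Because $A_x$ commutes with every $\mathcal J_y$, the remaining terms are

$$
f'(s)=2\,\mathrm{Re}\Big[(iU+\gamma/2)\sum_x\langle A_x^\dagger[D,A_x]\rangle_{t+s}\Big].
$$

Let $b_{x\sigma}=[a_{x\sigma},D]=\sum_yu_{xy}n_{y\bar\sigma}c_{y\sigma}$, where $\bar\sigma$ is the opposite spin. Using $\{n_{y\downarrow}c_{y\uparrow},c_{z\downarrow}\}=-\delta_{yz}\mathcal J_y$, we find

$$
[A_x,D]=a_{x\uparrow}b_{x\downarrow}-a_{x\downarrow}b_{x\uparrow}-\sum_yu_{xy}^2\mathcal J_y .
$$

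Each of these three terms $B_x$ satisfies $\sum_xB_x^\dagger B_x\le D$. For the first two, use $\|a_{x\sigma}\|=1$ and $\sum_xb_{x\sigma}^\dagger b_{x\sigma}=D$, which follows from unitarity of $u$. For the third, the matrix with entries $u_{xy}^2$ has norm at most one, since the moduli in each row and column sum to one.

The Cauchy–Schwarz inequality now gives $|f'|\le6|g|\sqrt{f\langle D\rangle_{t+s}}$. Integrating,

$$
\langle D(t')\rangle_t^{1/2}\le\langle D\rangle_{t+t'}^{1/2}+3|g|\int_0^{t'}\langle D\rangle_{t+s}^{1/2}\,ds .
$$

Squaring and averaging over $t'$ yields

$$
\langle\bar D_T\rangle_t\le\Big(\frac2T+9|g|^2T\Big)\int_t^{t+T}\langle D\rangle_s\,ds .
$$

Equation (2) completes the proof. ∎

## B. Relaxation of the particle number

### 1. Double occupancy of a freely evolving gas

Let $p=(x,t)$ and $q=(y,s)$, and abbreviate

$$
\int_p=\sum_x\frac1T\int_0^Tdt,\qquad O_p=O_x(t),\qquad u_{pq}=u_{xy}(t-s).
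$$

Then $\{c_{p\sigma},c_{q\sigma}^\dagger\}=u_{pq}=\overline{u_{qp}}$ and $\int_q|u_{pq}|^2=1$. Let $\kappa_T$ be the smallest constant such that

$$
\int_p\int_q|u_{pq}|^2\,\overline{f_p}f_q\le\kappa_T\int_p|f_p|^2 \tag{S2}
$$

whenever $\sum_xf_x(t)=0$ for all $t$. This is a single-particle quantity. Applied to each component, (S2) also holds for vector-valued $f$.

**Lemma 2.** *For any Hermitian $h$, with $\delta=4\kappa_T+2/V$,*

$$
\bar D_T\ge\frac{N_+}{4}\Big(\frac{MN_+}{V^2}-\delta\Big). \tag{S3}
$$

The proof bounds a cubic fermion operator by its anticommutator, a device used in Ref. [9].

*Proof.* Both sides commute with $N$ and with spin rotations. It suffices to consider a unit vector $\psi$ with fixed $N$ and $S$, and with $S^z=S$. It has $N_\uparrow=N_+$ and $N_\downarrow=M$. Put $\nu=N_+/V$ and $w_p=n_{p\uparrow}-\nu$, and define for each site $z$

$$
\zeta_z=\int_p\overline{u_{xz}(t)}\,n_{p\uparrow}c_{p\downarrow},\qquad
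\eta_z=\int_p\overline{u_{xz}(t)}\,w_pc_{p\downarrow}.
$$

Unitarity gives $\zeta_z-\eta_z=\nu c_{z\downarrow}$. Unitarity and convexity give $\sum_z\|\zeta_z\psi\|^2\le\langle\bar D_T\rangle$. Therefore

$$
\nu^2M\le2\langle\bar D_T\rangle+2\sum_z\langle\{\eta_z^\dagger,\eta_z\}\rangle . \tag{S4}
$$

The $w_p$ commute with the spin-down operators at all times, so

$$
\sum_z\{\eta_z^\dagger,\eta_z\}=\int_p\int_qu_{pq}\Big([w_p,w_q]\,c_{p\downarrow}^\dagger c_{q\downarrow}+u_{qp}w_qw_p\Big).
$$

Insert $[w_p,w_q]=u_{pq}c_{p\uparrow}^\dagger c_{q\uparrow}-u_{qp}c_{q\uparrow}^\dagger c_{p\uparrow}$, and reorder using $S_p^-=c_{p\downarrow}^\dagger c_{p\uparrow}$ and $S_p^+=(S_p^-)^\dagger$. The result is

$$
\sum_z\{\eta_z^\dagger,\eta_z\}=\int_p\int_q\Big[u_{pq}^2\mathcal J_p^\dagger\mathcal J_q+|u_{pq}|^2\big(w_qw_p+S_q^+S_p^--u_{qp}c_{q\uparrow}^\dagger c_{p\uparrow}\big)\Big].
$$

We estimate the four terms in the state $\psi$.

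1. The first is at most $\int_p\|\mathcal J_p\psi\|^2=\langle\bar D_T\rangle$, because $\int_q|u_{pq}|^2=1$.

2. The vectors $w_p\psi$ sum to zero over $x$, and $\int_p\|w_p\psi\|^2=N_+(1-\nu)$. By (S2), the second term is at most $\kappa_TN_+$.

3. Write $S_p^-\psi=S^-\psi/V+f_p$. The total lowering operator $S^-$ is conserved, so $f_p$ sums to zero over $x$ and the cross terms vanish. The constant part contributes $\|S^-\psi\|^2/V=2S/V\le N_+/V$. Also $\int_p\|f_p\|^2\le\int_p\|S_p^-\psi\|^2\le N_+$. The third term is thus at most $(\kappa_T+1/V)N_+$.

4. The kernel $u_{qp}$ is a Gram kernel, so it and its complex conjugate are positive semidefinite. By the Schur product theorem, so is $|u_{qp}|^2u_{qp}$. The fourth term, with its minus sign, is nonpositive.

Substitution in (S4) gives $\nu^2M\le4\langle\bar D_T\rangle+\delta N_+$, which is (S3). ∎

### 2. Mixing on the hypercubic lattice

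**Lemma 3.** *With open or periodic boundaries, $\kappa_T\le C\big(\sqrt{L/JT}+1/L\big)$.*

*Proof.* Regard $f(t)$ as a diagonal matrix. The left side of (S2) is the squared Hilbert–Schmidt norm of $T^{-1}\int_0^Tu(t)^\dagger f(t)u(t)\,dt$.

Take periodic boundaries first, with dispersion $\varepsilon_k=-2\sum_\alpha J_\alpha\cos k_\alpha$. Expand $f_x(t)=V^{-1/2}\sum_{k'\ne0}\hat f_{k'}(t)e^{ik'\cdot x}$. The squared norm becomes

$$
\frac1V\sum_{k'\ne0}\sum_k|F_{k'}(\varepsilon_{k+k'}-\varepsilon_k)|^2,\qquad
F_{k'}(\omega)=\frac1T\int_0^T\hat f_{k'}(t)e^{i\omega(t-T/2)}dt .
$$

Following Gallagher [10], divide the frequency axis into intervals $E$ of length $1/T$ and use

$$
\sup_E|F|^2\le T\int_E|F|^2+2\int_E|F||F'| .
$$

By Plancherel's theorem, the sum of the right sides over $E$ is at most $4\pi T^{-1}\int_0^T|\hat f_{k'}|^2dt$. Hence $\kappa_T\le4\pi\theta$. Here $\theta$ is the largest fraction of momenta $k$ for which $\varepsilon_{k+k'}-\varepsilon_k$ lies in one interval, over all $k'\neq0$.

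Choose $\alpha$ with $k'_\alpha\ne0$ and fix the other components of $k$. Up to a constant, the energy difference is $a\sin(k_\alpha+k'_\alpha/2)$ with $|a|=4J_\alpha|\sin(k'_\alpha/2)|\ge8J/L$. On either monotone branch, an arc of length $\phi$ changes this function by at least $2|a|\phi^2/\pi^2$. The allowed $k_\alpha$ therefore lie in two arcs, each of length at most $\pi/\sqrt{2|a|T}$. Thus $\theta\le\frac14\sqrt{L/JT}+2/L$, which proves the periodic case.

The open box is equivalent to the sector of the torus of side $2L+2$ that is odd under every coordinate reflection. Extend $f$ evenly, with value zero on the mirror planes. Its spatial sum remains zero, and $\int_p|f_p|^2$ is multiplied by $2^d$. Restricting to the odd sector cannot increase a Hilbert–Schmidt norm. So $\kappa_T$ for the box is at most $2^d$ times its value for this torus. ∎

### 3. Implications for the particle number

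Work in one sector of total spin, and put $m=2S/V$ and $\mu(t)=\langle M\rangle_t/V\le1$. Since $\bar D_T\ge0$ and $N_+=M+2S$, Lemma 2 gives $\bar D_T/V\ge\varphi(M/V)$, where

$$
\varphi(\mu)=\tfrac14(\mu+m)\max\{\mu(\mu+m)-\delta,\,0\}.
$$

This function is convex for $\mu\ge0$. By Lemma 1 and Jensen's inequality, $\mu_j=\mu(jT)$ obeys

$$
\mu_{j+1}\le\mu_j-(T/t_T)\,\varphi(\mu_j).
$$

Let $t\ge T$ and $k=\lfloor t/T\rfloor\ge t/2T$. Suppose that $\mu(t)$ exceeds $\sqrt{2\delta}$ or $2\delta/m$. Since $\mu$ is nonincreasing, $\mu_j(\mu_j+m)\ge2\delta$ for all $j\le k$. Hence

$$
\mu_{j+1}\le\mu_j\big[1-\epsilon(\mu_j+m)^2\big],\qquad\epsilon=T/8t_T .
$$

It follows that $\mu_{j+1}^{-2}\ge\mu_j^{-2}+2\epsilon$ and $\mu_{j+1}\le e^{-\epsilon m^2}\mu_j$. We conclude that, for any $h$ and all $t\ge T$,

$$
\mu(t)\le\max\big\{\sqrt{2\delta},\ \sqrt{8t_T/t}\big\},\qquad
\mu(t)\le\max\big\{2\delta/m,\ e^{-m^2t/16t_T}\big\}. \tag{S5}
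$$

Theorem 1 is trivial for $t\le t_*$. For $t>t_*$ choose $T=rL/J$ with $r=(t/t_*)^{2/5}$. Since $|g|\ge\gamma/2$, we have $L/J\le t_*$ and so $T\le t$. Moreover $t_T\le9r^2t_*$. With Lemma 3,

$$
t_T/t\le9(t_*/t)^{1/5},\qquad\delta\le C\big[(t_*/t)^{1/5}+1/L\big].
$$

Insert these in (S5), use $e^{-y}\le1/y$ in the second bound, and average over the conserved distribution of $S$. This proves Theorem 1. ∎

## C. Uniqueness of the steady-state spin wavefunction

We now use first quantization and open boundaries. Let $X^\alpha_{ij}$ exchange the $\alpha$th coordinates of particles $i$ and $j$, and set $\ell=2L+2$.

### 1. Two particles on a chain

For a chain with unit hopping, let $\Delta=\sum_x|x,x\rangle\langle x,x|$, and let $\Delta(t)$ be its free evolution. Both are supported on symmetric wavefunctions. We claim that

$$
\frac1{\ell^3}\int_0^{\ell^3}\Delta(t)\,dt\ge\frac1{2\ell}\,\frac{1+X}{2}. \tag{S6}
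$$

Extend a normalized symmetric $\Phi(x,y)$ to be odd and $\ell$-periodic in each variable. Its unitary Fourier transform satisfies $\sum|\hat\Phi|^2=4$. Summing over the total momentum $P\in(-\pi,\pi]$,

$$
\langle\Phi|\Delta(t)|\Phi\rangle=\frac1{2\ell}\sum_P\Big|\sum_k\hat\Phi(k,P-k)\,e^{4it\cos(P/2)\cos(k-P/2)}\Big|^2 .
$$

Fix $P\ne\pi$. Two frequencies coincide only under $k\leftrightarrow P-k$, and then their coefficients are equal. Since $\cos(P/2)\ge2/\ell$ and distinct values of $\cos(k-P/2)$ differ by at least $8/\ell^2$, distinct frequencies differ by at least $64/\ell^3$.

The Montgomery–Vaughan inequality [11] states that, for real frequencies $\lambda_j$ separated by at least $s>0$,

$$
\int_0^T\Big|\sum_ja_je^{i\lambda_jt}\Big|^2dt\ge\Big(T-\frac{2\pi}{s}\Big)\sum_j|a_j|^2 .
$$

The average of the term $P$ over $[0,\ell^3]$ is therefore at least $\frac12\sum_k|\hat\Phi(k,P-k)|^2$.

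For $P=\pi$, oddness gives $\hat\Phi(k,\pi-k)=-\hat\Phi(k,k-\pi)$. The latter pair has total momentum different from $\pi$ unless $k=0$ or $\pi$, where $\hat\Phi$ vanishes. Thus the terms with $P\ne\pi$ carry at least half of $\sum|\hat\Phi|^2$, and (S6) follows.

### 2. Two particles in a box

In $d$ dimensions, $D(t)=\sum_{i<j}W_{ij}(t)$ with $W(t)=\bigotimes_\alpha\Delta(J_\alpha t)$. Let $\Pi=\prod_\alpha(1+X^\alpha)/2$. By (S6), for every $t$,

$$
G(t):=\bigotimes_\alpha\frac1{\ell^3}\int_0^{\ell^3}\Delta(J_\alpha t+s)\,ds\ \ge\ (2\ell)^{-d}\,\Pi .
$$

Expand $\Delta(t)=\sum_{\omega\in\Omega}\Delta_\omega e^{i\omega t}$. Each $\Delta_\omega$ is the infinite-time average of $e^{-i\omega t}\Delta(t)$, so $\|\Delta_\omega\|\le1$. With $\chi(y)=(e^{iy}-1)/iy$,

$$
\frac1T\int_0^T(W-G)\,dt=\sum_{\omega\in\Omega^d,\ \omega\ne0}\Big(\bigotimes_\alpha\Delta_{\omega_\alpha}\Big)\,\chi\Big(T\sum_\alpha J_\alpha\omega_\alpha\Big)\Big[1-\prod_\alpha\chi(\ell^3\omega_\alpha)\Big].
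$$

We have $|\chi(y)|\le\min\{1,2/|y|\}$ and $|1-\chi(y)|\le|y|/2$. Each of the at most $V^4$ terms thus has norm at most $\ell^3K/JT$. All are supported in the range of $\Pi$. For

$$
T=2(2\ell)^d\ell^3V^4K/J ,
$$

the time average of $W$ is therefore at least $\frac12(2\ell)^{-d}\Pi$. Summing over pairs,

$$
\bar D_T\ge c\,Q,\qquad c=\tfrac12(4\ell)^{-d},\qquad Q=\sum_{i<j}\prod_\alpha(1+X^\alpha_{ij}). \tag{S7}
$$

To see that $K$ is typically polynomial, draw $(J_\alpha)$ uniformly from $[J,2J]^d$. For fixed $\omega\neq0$, vary the $J_\alpha$ that multiplies its largest component. The ratio defining $K$ then exceeds $y$ with probability at most $2d/y$. Hence $\Pr(K>y)\le2dV^4/y$. This makes $K$ almost surely finite, and the Borel–Cantelli lemma gives $K\le V^4L^2$ for all large $L$.

### 3. Implications for the spin wavefunction

**Lemma 4.** $Q\ge M(N_++1-\Lambda)$.

*Proof.* Again take fixed $N$ and $S$, with $S^z=S$. Expand the product in $Q$ as $\sum_ZX^Z_{ij}$, where $Z$ runs over subsets of the $d$ directions and $X^Z=\prod_{\alpha\in Z}X^\alpha$.

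On fermionic states, exchanging all coordinates equals minus the spin exchange. The empty and full subsets therefore contribute

$$
\sum_{i<j}\big(\tfrac12-2\,\mathbf s_i\cdot\mathbf s_j\big)=\tfrac N2\big(\tfrac N2+1\big)-S(S+1)=M(N_++1).
$$

The rest of $Q$ is spin independent and symmetric in the particles. We may evaluate it in the normalized orbital wavefunction $\Phi$ for which particles $1,\dots,N_+$ are up and the last $M$ are down.

For $i<j\le N_+$, antisymmetry gives $X^{Z^c}_{ij}\Phi=-X^Z_{ij}\Phi$. Complementary subsets cancel for these pairs.

For each of the $M$ values $j>N_+$, the sum $\sum_{i=1}^{j-1}X^Z_{ij}$ is a Jucys–Murphy element acting on tensor factors of dimension $L^{|Z|}$. Its eigenvalues are contents (column index minus row index) of boxes in Young diagrams [12]. By Schur–Weyl duality these diagrams have at most $L^{|Z|}$ rows, so the sum is at least $1-L^{|Z|}$.

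Summing $L^{|Z|}-1$ over the proper nonempty subsets gives $\Lambda$, which proves the lemma. ∎

Let $R$ project onto the states with $M\ge1$ and $N_+\ge\Lambda$. Since $Q\ge0$ commutes with $R$, Lemma 4 gives $Q\ge R$. Jumps can leave the range of $R$ but cannot enter it, so $\langle R\rangle_t$ is nonincreasing. Summing (S1) over $k$ consecutive windows and using (S7),

$$
V\ge\langle M\rangle_0\ge k\,\frac{T}{t_T}\,c\,\langle R\rangle_{kT}.
$$

Take $k=\lceil eVt_T/cT\rceil$. Then $\langle R\rangle_{kT}\le1/e$ for every initial state. Applying this repeatedly to the part of the state that remains in the range of $R$ gives $\langle R\rangle_t\le e^{1-t/kT}$.

Finally, $t_T\le CK^2V^{10}L^4t_*$ and $1/c\le CV$, so $kT\le CK^2V^{12}L^4t_*$. If $2S\ge\Lambda-1$, then $M\ge1$ implies $N_+=M+2S\ge\Lambda$. This proves Theorem 2. ∎

### 4. Sharpness of the hypotheses

Let $d\ge2$, and split the orbital space as $\mathbb C^a\otimes\mathbb C^b$ with $a=L$ and $b=L^{d-1}$. Denote the exchanges in the two factors by $X$ and $Y$. Take $n=a+b-2$ particles with $M=1$, and with Young shapes

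$$
\lambda=(b-1,1^{a-1}),\qquad\tilde\lambda=(a-1,1^{b-1})
$$

in the two factors. Such pairs of hooks also occur among the linear syzygies of $2\times2$ minors [13].

This fermionic sector is nonzero. The shapes have $a$ and $b$ rows, and the transpose of $\tilde\lambda$ is obtained from $\lambda$ by moving one box. It therefore occurs in the tensor product of $\lambda$ with the spin shape $(n-1,1)$.

The sum of all transpositions acts on a shape as the sum of its contents, and the contents of $\lambda$ and $\tilde\lambda$ add up to $-n$. On this sector,

$$
\sum_{i<j}(1+X_{ij})(1+Y_{ij})=M(N_++1)-n=0 .
$$

Each summand is nonnegative, so each vanishes and no site is doubly occupied. The sector is invariant under $H_0$, and hence dark for all hoppings. It has $N_+=L^{d-1}+L-3$. This is of the order of $\Lambda$, and equals $\Lambda-1$ for $d=2$.

For the role of resonances, take the open square lattice with $J_1=J_2$. The orbital $(-1)^{x_1}\delta_{x_1x_2}$ is a zero mode supported on the diagonal. The $L(L-1)/2$ orbitals that are odd under $x_1\leftrightarrow x_2$ span an invariant subspace and vanish on the diagonal. Fill them with up spins and put one down spin in the zero mode. The state is dark, and it has a nonzero component with $M=1$ and $N_+=L(L-1)/2$. For $L\ge4$ this lies in the range of $R$, so the hypothesis $K<\infty$ cannot be dropped.

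## D. Phase sensitivity

In the initial state of the main text, distinct spins have no transverse correlations. Hence $\langle(S^x)^2\rangle=\langle(S^y)^2\rangle=N_0/4$ and $\langle4S(S+1)\rangle=I^2+2N_0$. These quantities are conserved, which gives the first part of Eq. (5). When $N=2S$, it also gives $\langle N^2\rangle\le I^2+2N_0$.

The state stays in one eigenspace of $S^z$, so $S^x$ maps its support into its kernel. The spectral formula for the Fisher information then reduces to $F_Q=4\langle(S^x)^2\rangle=N_0$.

The entanglement criterion is that of Ref. [14], applied to lattice sites. For a pure state that is a product over groups $B$ of at most $k$ sites,

$$
F_Q\le\sum_B4\langle(S_B^x)^2\rangle\le k\langle N\rangle ,
$$

because $2|S_B^x|$ is bounded both by $k$ and by the number of particles in $B$. Convexity extends the bound to mixtures. The entanglement depth, which is the smallest $k$ for which the state is such a mixture, is therefore at least $N_0/\langle N\rangle_t$.

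Outside the range of $R$, either $M=0$ or $M\le N_+<\Lambda$. Theorem 2 thus gives $\langle N\rangle_\infty\le\langle2S\rangle_0+2\Lambda$. Since $2S\ge I$, an imbalance $I\ge\Lambda-1$ forces $M=0$ at long times.
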